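\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[superscript]{cite}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\title{A bidiagonal basis for the dual $-1$ Hahn algebra\\ and the Clebsch-Gordan problem of $sl_{-1}(2)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle
\hrule
\begin{abstract}
\noindent
A short, self-contained proof is given of the theorem of Genest, Vinet and Zhedanov that the algebra $\mathcal H$ of the dual $-1$ Hahn polynomials governs the Clebsch-Gordan problem of $sl_{-1}(2)$ and that the Clebsch-Gordan coefficients are these polynomials. A basis is exhibited in which the total Casimir operator is bidiagonal. The spectrum and the irreducible components are read from this matrix, and the normalization follows from evaluating one scalar product in two ways. The five-diagonal representation of $\mathcal H$ comes from the same basis. No limit $q\to-1$, summation formula or known orthogonality relation is used, and even and odd dimensions are treated together.
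\end{abstract}
\hrule

\section*{Introduction}
The Hopf algebra $sl_{-1}(2)$ was introduced by Tsujimoto, Vinet and Zhedanov\cite{TVZ1}. It amounts to the superalgebra $\mathfrak{osp}(1|2)$ with its grade involution adjoined, and its discrete series describe parabose oscillators.

The same authors obtained the dual $-1$ Hahn polynomials from the dual $q$-Hahn polynomials\cite{TVZ2} and recognized them in the Clebsch-Gordan coefficients of $sl_{-1}(2)$. Genest, Vinet and Zhedanov\cite{GVZ} then gave the algebraic picture: (i) the recurrence, degree and parity operators of these polynomials represent an algebra $\mathcal H$ irreducibly; (ii) this algebra is realized in the tensor product of two $sl_{-1}(2)$-modules; (iii) the Clebsch-Gordan coefficients are the normalized polynomials; (iv) the degree operator is five-diagonal in the eigenbasis of the recurrence operator.

The shortest derivation of (iii) known to us\cite{TVZ1} observes that the total Casimir operator is tridiagonal in the product basis. We keep this step, but the spectrum and the normalization must still be found. In Refs.~\citen{TVZ1} and \citen{GVZ}, the spectrum is obtained by listing the admissible lowest weights and then fixing their signs. The normalization is taken from an orthogonality relation, proved separately for each parity of the dimension as a limit of the dual $q$-Hahn one\cite{TVZ2}. For (iv), a linear system is solved for each parity\cite{GVZ}. Later work gives generating functions\cite{BV}, a block triangular form in a circular basis\cite{GIVZ} and a Howe dual description\cite{GV}. Related matrices have been diagonalized with pairs of ordinary dual Hahn polynomials\cite{OV}.

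We prove (i)--(iv) from the definitions. The spectrum, the normalization and the five-diagonal matrix are all drawn from the vectors $C_+^{N-k}(e_0\otimes e_k)$, where $C_+$ is the total raising operator. Several of the ideas involved are known. These vectors play the role of Terwilliger's split basis\cite{Ter}, and Holtz\cite{Holtz} found the spectra of Sylvester-type matrices by triangularization. The anticommuting form of the Casimir operator is the sCasimir\cite{Les}. Splitting off the image of $C_+$ is the Fischer decomposition of Clifford analysis\cite{DGV}, and the two-term relation for lowest weight vectors appears in Ref.~\citen{BV}. We have not found in the literature the use of this basis for the present problem, nor the computation of the norms in section 3.3.

Section 1 contains the definitions. Statement (i) is proved in section 2, statements (ii) and (iii) in section 3, and statement (iv) in section 4.

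\section{$sl_{-1}(2)$ and the dual $-1$ Hahn polynomials}
\subsection{The algebra and its modules}
The generators $A_0$, $A_\pm$, $R$ of $sl_{-1}(2)$ satisfy
\begin{equation}\label{sl}
[A_0,A_\pm]=\pm A_\pm,\quad \{A_+,A_-\}=2A_0,\quad [A_0,R]=\{A_\pm,R\}=0,\quad R^2=1,
\end{equation}
and its Casimir operator is $Q=(A_+A_--A_0+1/2)R$. For an integer $n$ of either sign, put $[n]_\gamma=n+\gamma(1-(-1)^n)$. For $n\geq0$, put $[n]_\gamma!=[1]_\gamma\cdots[n]_\gamma$. Given $\epsilon=\pm1$ and $\gamma>-1/2$, the irreducible module $(\epsilon,\gamma)$ has an orthonormal basis $e_0,e_1,\dots$ with
\begin{equation}\label{module}
A_0e_n=(n+\gamma+\tfrac12)e_n,\quad Re_n=\epsilon(-1)^ne_n,\quad A_+e_n=\sqrt{[n+1]_\gamma}\,e_{n+1},\quad A_-=A_+^\dagger .
\end{equation}
On this module $Q=-\epsilon\gamma$.

We work in $(\epsilon_a,\mu_a)\otimes(\epsilon_b,\mu_b)$, with $\mu_a,\mu_b>-1/2$ and arbitrary signs $\epsilon_a,\epsilon_b$. The generators and Casimir operators of the factors are denoted by $A_0,A_\pm,R_a,Q_a$ and $B_0,B_\pm,R_b,Q_b$. The operator $X=A_+R_b$ anticommutes with $Y=B_+$ and with $Y^\dagger$. The coproduct
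\begin{equation}
C_0=A_0+B_0,\qquad C_+=X+Y,\qquad C_-=X^\dagger+Y^\dagger,\qquad R_c=R_aR_b
\end{equation}
therefore satisfies \eqref{sl}. Its Casimir operator is $Q_{ab}=SR_c$, where $S=C_+C_--C_0+1/2$ is symmetric. By \eqref{sl},
\begin{equation}\label{anti}
SC_++C_+S=C_+\{C_-,C_+\}-\{C_0,C_+\}+C_+=0 .
\end{equation}
We abbreviate
\[
[n]_a=[n]_{\mu_a},\qquad [n]_b=[n]_{\mu_b},\qquad \mu=\mu_a+\mu_b,\qquad \nu_k=\mu_a+(-1)^k\mu_b .
\]

\subsection{The polynomials}
Fix $N\geq0$, and set $\nu=\nu_N$ and $E=N+\mu+1$. The monic dual $-1$ Hahn polynomials\cite{TVZ2} are defined by $Q_{-1}=0$, $Q_0=1$ and
\begin{equation}\label{rec}
zQ_n=Q_{n+1}+b_nQ_n+u_nQ_{n-1},\qquad b_n=-2\nu(-1)^n-1,\qquad u_n=4[n]_a[N-n+1]_b .
\end{equation}
One has $u_0=u_{N+1}=0$ and $u_1,\dots,u_N>0$. The customary parameters are
\[
(\alpha,\beta)=(2\mu_b+N+1,\;2\mu_a+N+1)\quad(N\text{ even}),\qquad (\alpha,\beta)=(2\mu_a,2\mu_b)\quad(N\text{ odd}).
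\]
Our range is thus $\alpha,\beta>N$ in the first case and $\alpha,\beta>-1$ in the second. Nothing about the polynomials will be assumed beyond \eqref{rec}.

\section{The algebra $\mathcal H$}
The algebra $\mathcal H$ has generators $K_1,K_2,K_3$ and an involution $P$, with the relations\cite{GVZ}
\begin{equation}\label{H}
\begin{gathered}
{}[K_1,P]=0,\qquad \{K_2,P\}=-P-2\nu,\qquad \{K_3,P\}=0,\\
[K_1,K_2]=K_3,\qquad [K_1,K_3]=K_2+\nu P+\tfrac12,\\
[K_3,K_2]=4K_1+4\nu K_1P-2\nu K_3P+\sigma P+\rho .
\end{gathered}
\end{equation}
We start from the change of generators with which Ref.~\citen{GVZ} ends, put in ladder form:
\[
K_1=J-\rho/4,\qquad K_2=L_++L_--\nu P-\tfrac12,\qquad K_3=L_+-L_- .
\]
Under this substitution, \eqref{H} is equivalent to
\begin{equation}\label{ladder}
[J,P]=\{L_\pm,P\}=0,\qquad [J,L_\pm]=\pm L_\pm,\qquad 2[L_+,L_-]=4J(1+\nu P)+(\sigma-\nu\rho)P .
\end{equation}
The Casimir operator $Q_{\mathcal H}=4K_1^2+K_2^2-K_3^2+K_2+2\rho K_1+2\nu P$ becomes
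\begin{equation}\label{cas}
Q_{\mathcal H}=2\{L_+,L_-\}+4J^2+2\nu P+\nu^2-\tfrac14(1+\rho^2).
\end{equation}
It clearly commutes with $J$ and $P$. It also commutes with $L_\pm$, since \eqref{ladder} gives
\[
[4J^2+2\nu P,L_\pm]=L_\pm(4\pm8J-4\nu P)=\pm\{2[L_+,L_-],L_\pm\}=-[2\{L_+,L_-\},L_\pm].
\]

On an orthonormal basis $\psi_0,\dots,\psi_N$, define the degree, parity and recurrence operators by
\begin{equation}\label{real}
K_1\psi_n=n\psi_n,\quad P\psi_n=(-1)^n\psi_n,\quad 2K_2\psi_n=\sqrt{u_{n+1}}\,\psi_{n+1}+b_n\psi_n+\sqrt{u_n}\,\psi_{n-1},
\end{equation}
and let $K_3=[K_1,K_2]$. A diagonal rescaling turns $2K_2$ into the monic Jacobi matrix of \eqref{rec}. Here $L_+$ and $L_-$ are the raising and lowering parts of $K_2$, so only the last relation in \eqref{ladder} needs proof. Take $\rho=2(\mu_a-\mu_b-N)$ and put
\[
x=n+\mu_a+\tfrac12,\quad y=N-n+\mu_b+\tfrac12,\quad p=\tfrac12+(-1)^n\mu_a,\quad q=\tfrac12+(-1)^{N-n}\mu_b .
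\]
Then $u_n=4(x-p)(y+q)$ and $u_{n+1}=4(x+p)(y-q)$. On $\psi_n$ one has $x+y=E$, $x-y=2J$, $p+q=1+\nu P$ and $p-q=\nu_{N+1}P$. Hence
\begin{align*}
2[L_+,L_-]&=\tfrac12(u_n-u_{n+1})=4(xq-yp)=4J(1+\nu P)-2E\nu_{N+1}P,\\
2\{L_+,L_-\}&=\tfrac12(u_n+u_{n+1})=4(xy-pq)=E^2-4J^2-(1+\nu P)^2+\nu_{N+1}^2 .
\end{align*}
The operators \eqref{real} thus represent $\mathcal H$, with
\begin{equation}\label{const}
\rho=2(\mu_a-\mu_b-N),\qquad \sigma=\nu\rho-2E\nu_{N+1},\qquad Q_{\mathcal H}=E^2+\nu_{N+1}^2-\tfrac54-\tfrac14\rho^2 .
\end{equation}
Written with $\alpha$ and $\beta$, these are the structure constants of Ref.~\citen{GVZ}. Evaluating \eqref{cas} on $\psi_0$, where $2\{L_+,L_-\}=-2[L_+,L_-]=-\sigma-\rho$, gives the Casimir value in the form $\nu^2+2\nu-\sigma-\rho-1/4$ found there. The representation is irreducible because $K_1$ has simple spectrum and $u_1\cdots u_N\neq0$. This proves (i).

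\section{The Clebsch-Gordan problem}
\subsection{Realization of $\mathcal H$}
Let $V_N$ be the span of the vectors $e_n\otimes e_{N-n}$. On it, $C_0=E$ and $R_c=(-1)^N\epsilon_a\epsilon_b$. Write
\[
S=XY^\dagger+YX^\dagger+(A_+A_-+B_+B_--C_0+\tfrac12).
\]
The bracket acts on $e_n\otimes e_{N-n}$ as $[n]_a+[N-n]_b-E+\frac12=b_n/2$. The first two terms are adjoint to each other, and
\[
XY^\dagger\,e_{n-1}\otimes e_{N-n+1}=\tfrac12\epsilon_b(-1)^{N-n}\sqrt{u_n}\;e_n\otimes e_{N-n}.
\]
The signs are absorbed by choosing
\begin{equation}\label{psi}
\psi_n=s_n\,e_n\otimes e_{N-n},\qquad s_n=\epsilon_b^{\,n}(-1)^{nN-n(n+1)/2}.
\end{equation}
Comparison with \eqref{real} then gives, on $V_N$,
\begin{equation}\label{ident}
\tfrac12(A_0-B_0)=K_1+\rho/4,\qquad Q_{ab}R_c=S=K_2,\qquad R_a=\epsilon_aP .
\end{equation}
So the operators that label the product and coupled bases generate the representation \eqref{real} of $\mathcal H$, which is (ii). No new commutator has to be computed. The constants are the values on $V_N$ of operators that commute with the generators:\footnote{In the last formula, the arXiv text of Ref.~\citen{GVZ} has the equivalent of $Q_a+Q_bR_c$. The case $N=0$ confirms the minus sign.}
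\begin{gather*}
\nu=-\epsilon_a(Q_a+Q_bR_c),\qquad \sigma-\nu\rho=2\epsilon_aC_0(Q_a-Q_bR_c),\\
Q_{\mathcal H}+\tfrac14\rho^2=C_0^2+(Q_a-Q_bR_c)^2-\tfrac54 .
\end{gather*}

\subsection{The bidiagonal basis}
Let $\Omega=e_0\otimes e_0$ and define
\begin{equation}\label{g}
g_k=C_+^{N-k}\,Y^k\Omega,\qquad k=0,\dots,N .
\end{equation}
These vectors form a basis of $V_N$, since $g_k$ is $X^{N-k}Y^k\Omega$ plus terms of lower degree in $X$. As $X^\dagger$ annihilates $Y^k\Omega$,
\begin{equation}\label{down}
C_-Y^k\Omega=[k]_b\,Y^{k-1}\Omega .
\end{equation}
Thus $SY^k\Omega=[k]_bC_+Y^{k-1}\Omega-\mu_kY^k\Omega$, where $\mu_k=\mu+k+\frac12$. Moving $S$ through $C_+^{N-k}$ with \eqref{anti}, we obtain
\begin{equation}\label{bidiag}
Sg_k=\lambda_kg_k+(-1)^{N-k}[k]_b\,g_{k-1},\qquad \lambda_k=(-1)^{N-k+1}\mu_k .
\end{equation}
The eigenvalues of $S$ on $V_N$ are therefore $\lambda_0,\dots,\lambda_N$. They are distinct, because
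\begin{equation}\label{gap}
\lambda_k-\lambda_j=(-1)^{N-j}\,[j-k]_{\mu_k},
\end{equation}
and the last factor equals $j-k$ if $j-k$ is even and $j+k+2\mu+1>0$ if it is odd. From \eqref{bidiag} and \eqref{gap}, the eigenvectors are
\begin{equation}\label{phi}
\varphi_k=\sum_{j=0}^kc_{k,j}\,g_j,\qquad c_{k,j}=\prod_{i=j}^{k-1}\frac{-[i+1]_b}{[i-k]_{\mu_k}} .
\end{equation}
They are orthogonal since $S$ is symmetric. The coefficients $c_{k,j}$ do not depend on $N$, so that $\varphi_k=C_+^{N-k}\Omega_k$, where $\Omega_k\in V_k$ is the vector \eqref{phi} for $N=k$.

On $\varphi_k$, the operator $C_+C_-=S+C_0-\frac12$ takes the value $[N-k]_{\mu_k}$. Consequently $C_-C_+=2C_0-C_+C_-$ takes the value $[N-k+1]_{\mu_k}$, and
\begin{equation}\label{up}
C_-\Omega_k=0,\qquad \|\varphi_k\|^2=[N-k]_{\mu_k}!\,\|\Omega_k\|^2 .
\end{equation}
For fixed $k$, the unit vectors $\varphi_k/\|\varphi_k\|$ with $N=k,k+1,\dots$ hence obey \eqref{module} with $n=N-k$, $\gamma=\mu_k$ and $\epsilon=(-1)^k\epsilon_a\epsilon_b$. They are the coupled basis vectors, and
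\begin{equation}\label{series}
(\epsilon_a,\mu_a)\otimes(\epsilon_b,\mu_b)=\bigoplus_{k\geq0}\big((-1)^k\epsilon_a\epsilon_b,\ \mu_a+\mu_b+k+\tfrac12\big).
\end{equation}
In particular, $Q_{ab}=(-1)^{k+1}\epsilon_a\epsilon_b\,\mu_k$ on the $k$th component.

\subsection{Normalization and Clebsch-Gordan coefficients}
Since $C_-\Omega_k=0$, the vector $\Omega_k$ is orthogonal to
\[
C_+X^iY^{k-1-i}\Omega=X^{i+1}Y^{k-1-i}\Omega+(-1)^iX^iY^{k-i}\Omega,\qquad 0\leq i<k .
\]
It follows that $|\ip{\Omega_k}{X^iY^{k-i}\Omega}|$ is the same for all $i=0,\dots,k$. We evaluate it at both ends, using \eqref{phi} with $N=k$.

For $i=0$, the difference $\Omega_k-Y^k\Omega$ lies in $C_+V_{k-1}$, so $\ip{\Omega_k}{Y^k\Omega}=\|\Omega_k\|^2$. For $i=k$, only $g_0$ contains $X^k\Omega$, so $\ip{\Omega_k}{X^k\Omega}=c_{k,0}\|X^k\Omega\|^2=c_{k,0}\,[k]_a!$. Equating the absolute values gives
\begin{equation}\label{norm}
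\|\Omega_k\|^2=\frac{[k]_a!\,[k]_b!}{\prod_{j<k}|\lambda_k-\lambda_j|}.
\end{equation}

We return to arbitrary $N\geq k$; products over $j$ run within $\{0,\dots,N\}$. By \eqref{gap} and \eqref{up},
\begin{equation}\label{h}
h_k:=\|\varphi_k\|^2=\|\Omega_k\|^2\prod_{j>k}|\lambda_k-\lambda_j| .
\end{equation}
By \eqref{down},
\[
\ip{\varphi_k}{Y^N\Omega}=\ip{\Omega_k}{C_-^{N-k}Y^N\Omega}=\frac{[N]_b!}{[k]_b!}\,\|\Omega_k\|^2>0 .
\]
Since $Y^N\Omega=\sqrt{[N]_b!}\,\psi_0$, the component of $\varphi_k/\sqrt{h_k}$ along $\psi_0$ is $\sqrt{w_k}$, where
\begin{equation}\label{w}
w_k=\frac{[N]_b!\,[k]_a!}{[k]_b!\,\prod_{j\neq k}|\lambda_k-\lambda_j|}.
\end{equation}
Finally, by \eqref{real}, the equation $S\varphi_k=\lambda_k\varphi_k$ says that the numbers $\sqrt{u_1\cdots u_n}\,\ip{\varphi_k}{\psi_n}$ satisfy the recurrence \eqref{rec} at $z=2\lambda_k$. The Clebsch-Gordan coefficients, signs included, are therefore
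\begin{equation}\label{CG}
\Big\langle \frac{\varphi_k}{\sqrt{h_k}},\,e_n\otimes e_{N-n}\Big\rangle=s_n\sqrt{\frac{w_k}{u_1\cdots u_n}}\;Q_n(z_k),\qquad z_k=(-1)^{N-k+1}(2\mu+2k+1).
\end{equation}
This proves (iii).

The matrix \eqref{CG} relates two orthonormal bases, so the orthogonality relation
\[
\sum_{k=0}^Nw_kQ_n(z_k)Q_m(z_k)=u_1\cdots u_n\,\delta_{nm}
\]
comes out as a consequence. Its case $m=0$ is a nonsingular linear system for the $w_k$. Hence \eqref{w} is the weight of Refs.~\citen{TVZ2} and \citen{GVZ} normalized to total mass one, their grid index being $k$ for odd $N$ and $N-k$ for even $N$. Separating the even and odd factors in \eqref{w} gives its Pochhammer form: with $i=\lfloor k/2\rfloor$ and $l=\lfloor(N-k)/2\rfloor$,
\[
w_k=\frac{\lfloor N/2\rfloor!}{i!\,l!}\;\frac{(\mu_b+\frac12)_{N-\lfloor N/2\rfloor}\,(\mu_a+\frac12)_{k-i}}{(\mu_b+\frac12)_{k-i}\,(\mu+i+1)_{N-i-l}} .
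\]

\section{The five-diagonal representation of $\mathcal H$}
It remains to write $K_1$ and $P$ in the basis $\varphi_k$, where $K_2$ is diagonal. On the whole tensor product, $K_1=A_0-\mu_a-\frac12$ counts the factors $X$, and $P=\epsilon_aR_a$ changes $X$ into $-X$. The operator $C_+^2=X^2+Y^2$ commutes with $X$, $Y$ and $P$, and
\[
[K_1,C_+]=C_+-Y,\qquad [K_1,C_+^2]=2(C_+^2-Y^2),\qquad PC_+=(2Y-C_+)P .
\]
Write $N-k=r_k+\tau_k$, with $r_k$ even and $\tau_k\in\{0,1\}$. Applying these rules to \eqref{g} gives
\begin{equation}\label{lower}
K_1g_k=(N-k)g_k-\tau_kg_{k+1}-r_kg_{k+2},\qquad Pg_k=(-1)^{\tau_k}g_k+2\tau_kg_{k+1}.
\end{equation}

Let $F_k$ be the span of $g_0,\dots,g_k$, which is also the span of $\varphi_0,\dots,\varphi_k$. By \eqref{lower}, $K_1F_k\subset F_{k+2}$, and $PF_k=F_k$ when $N-k$ is even. Now $K_1$ and $P$ are symmetric and the $\varphi_k$ are orthogonal. Hence $K_1$ is five-diagonal in this basis, and $P$ is block diagonal. The blocks of $P$ are the pairs $(\varphi_k,\varphi_{k+1})$ with $N-k$ odd, together with $P\varphi_0=\varphi_0$ when $N$ is even.

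The entries follow by comparing leading coefficients. Put $\theta_0=1$ and $\theta_k=\nu_k/(k+\mu)$ for $k\geq1$. By \eqref{phi}, $\varphi_k=g_k+c_kg_{k-1}+d_kg_{k-2}+\cdots$, with
\[
2c_k=\theta_k-1,\qquad 4d_k=2[k-1]_b\,c_k=2\mu_a+1-k-\mu-(1+\nu_{k+1})\theta_k .
\]
For $N-k$ odd, the coefficients of $g_{k+1}$ and $g_k$ in $P\varphi_k$, followed by $P^2=1$, give
\begin{equation}\label{Pblock}
P\varphi_k=-\theta_{k+1}\varphi_k+2\varphi_{k+1},\qquad P\varphi_{k+1}=\tfrac12(1-\theta_{k+1}^2)\varphi_k+\theta_{k+1}\varphi_{k+1}.
\end{equation}
Likewise, if $K_1\varphi_k=\sum_jM_{j,k}\varphi_j$, the coefficients of $g_{k+2}$, $g_{k+1}$ and $g_k$ give in turn
\begin{equation}\label{M}
\begin{aligned}
M_{k+2,k}&=-r_k,\\
M_{k+1,k}&=r_kc_{k+2}-r_{k-1}c_k-\tau_k=-\frac{\theta_k}{k+\mu+2}\,\big((1-\tau_k)(N-k)+\tau_kE\big),\\
M_{k,k}&=N-k-\tau_{k-1}c_k-r_{k-2}d_k+r_kd_{k+2}-c_{k+1}M_{k+1,k}=\tfrac12E\,\theta_k\theta_{k+1}-\tfrac14\rho .
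\end{aligned}
\end{equation}
The closed forms on the right result from inserting $c_k$ and $d_k$ and using $(k+\mu+2)\theta_{k+2}=(k+\mu)\theta_k$. The entries above the diagonal are $M_{k,j}=M_{j,k}h_j/h_k$, with $h_k$ given by \eqref{norm} and \eqref{h}.

These matrices describe the representation \eqref{real} in another basis. They therefore satisfy \eqref{H}, act irreducibly and have the Casimir value \eqref{const}, with nothing further to check. Rescaling the $\varphi_k$ accounts for the free parameters of Ref.~\citen{GVZ}. This proves (iv). Pairing $K_1\varphi_k$ with $\psi_n$ yields the five-term difference equation of the polynomials:
\[
\sum_{|j-k|\leq2}M_{j,k}\sqrt{\frac{h_jw_j}{h_kw_k}}\;Q_n(z_j)=n\,Q_n(z_k).
\]

\section{Conclusion}
The relation between $\mathcal H$, the dual $-1$ Hahn polynomials and the Clebsch-Gordan problem of $sl_{-1}(2)$ has been established for all $N$, all signs $\epsilon_a,\epsilon_b$ and all $\mu_a,\mu_b>-1/2$. In the basis \eqref{g}, the operator $K_2$ is upper bidiagonal, while $K_1$ and $P$ are lower triangular and banded. The first fact gives the Clebsch-Gordan series and, through \eqref{norm}, the coefficients. The second gives the five-diagonal representation. The grid, the weights and the difference equation of the polynomials are obtained along the way from the recurrence relation alone.

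\end{document}
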